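# Typical entanglement between particle species with several and non-Abelian conserved charges

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the typical entanglement entropy between two subsystems built from arbitrary particle species when more than one charge is conserved. For any number of commuting charges we prove a single formula with error $O(V^{-1/2})$ in the volume $V$, uniformly in the densities and subsystem sizes. It contains the known one-charge expansion with all of its critical windows, allows periodic species, and has a $\ln V$ term when the species carry different charges. We then treat an arbitrary compact connected Lie group $G$. For random highest-weight states at generic density, the entropy differs from the Abelian result by an explicit constant, to which each positive root contributes one bosonic mode. A singlet sector behaves like $\dim G$ commuting charges. We illustrate the results with periodic species, geometric bipartitions and the Kondo lattice.

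## I. Introduction

The average entanglement entropy of random pure states [1] is a standard benchmark for quantum-chaotic eigenstates, and conservation laws change it in characteristic ways. A fixed particle number modifies the volume law, adds a constant, and produces a $\sqrt V$ correction at half-system size [2–5].

Vahedian Ghaffari, Kang, Singh, Yauk and Hackl [6] recently extended this picture to bipartitions between two species. For one $\mathrm U(1)$ charge and aperiodic species they obtained $\langle S_A\rangle=aV+b\sqrt V+c+o(1)$, and resolved each class of critical density in its own scaling window. They left open vector-valued charges, non-Abelian charges, and species with unequal periods.

For geometric bipartitions, some of these cases have been studied. The constant term grows in proportion to the number of charges [7,8]. For spin-$\frac12$ systems, the entropy is known in the singlet sector [8] and, for unequal subsystems, at extensive spin with $J_z=0$ [9]. The entropy of invariant observables was introduced in [10] and computed for $\mathrm{SU}(2)$ with general local representations in [11], where an extension to semisimple groups is announced. Square-root and logarithmic corrections for eigenstates with non-Abelian symmetries are discussed in [12]. We know of no constant-order result for species bipartitions beyond one charge, or for the full entanglement entropy with a general compact group.

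The goal of this work is to supply both. Theorem 1 covers any number of commuting charges in one formula, without distinguishing classes of densities. Theorem 2 covers highest-weight states of any compact connected group at generic density, including critical densities. There the sector is not a direct sum of tensor products of subspaces of the two subsystems, so the exact formula underlying [5,6] does not give the entanglement entropy. Theorem 3 covers singlets.

Section II states the results, section III gives case studies, and section IV discusses what remains open. The proofs are in appendices A–C.

## II. Analytical results: average and variance

### A. Setup and dimensional scaling

A *species* is a Hilbert space with $r\ge1$ commuting charges, whose joint eigenvalues $k$ lie in a lattice in $\mathbb R^r$ and have finite multiplicities $a_k$. Its generating function is $\zeta(t)=\sum_k a_k e^{t\cdot k}$. Subsystem $X\in\{A,B\}$ consists of $V_{X,j}$ copies of each species $j$ from its own fixed finite list. This includes species bipartitions, geometric bipartitions and mixtures of the two. We define

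$$\ell_X(t)=\sum_j\frac{V_{X,j}}{V}\ln\zeta_{X,j}(t),\qquad \ell=\ell_A+\ell_B .\tag{1}$$

A symbol without a subsystem label refers to the combined system.

Let $L_X$ be the lattice generated by differences of eigenvalues within the species of $X$. Let $W_X$ be its span, $r_X=\dim W_X$, and $|L_X|$ its covolume in $W_X$. Then $L=L_A+L_B$. We draw Haar-random states from the sector $\mathcal H^{(N)}$ of total charge $N$, and assume the following throughout.

1. The ratios $V_{X,j}/V$ lie in a fixed compact subset of $(0,\infty)$.
2. $W_A+W_B=\mathbb R^r$. Otherwise some combination of the charges is constant and can be dropped.
3. $\mathcal H^{(N)}\ne0$ and $N/V=\nabla\ell(t)$. Here $t$ lies in a fixed compact subset of the interior of the domain on which all generating functions converge.

All error terms are uniform under these assumptions, so the densities and ratios may depend on $V$ in any way. For the admissible species of [6], assumption 3 allows any compact range of densities in $(0,n^{\max})$.

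At this $t$ we define the density, entropy density, covariance and third cumulant,

$$n_X=\nabla\ell_X,\qquad s_X=\ell_X-t\cdot n_X,\qquad C_X=\nabla^2\ell_X,\qquad T_X=\nabla^3\ell_X .\tag{2}$$

The matrix $C_X$ has range $W_X$. We write $C_X^+$ for its pseudoinverse, $\det' C_X$ for the product of its nonzero eigenvalues, and $T_X[y]$ for the matrix obtained by contracting $T_X$ with $y$. Set

$$\mathcal Z_X=\frac{|L_X|}{\sqrt{(2\pi V)^{r_X}\det' C_X}} .\tag{3}$$

By lemma 1, the dimension $d_X(k)$ of the sector of $X$ with charge $k=Vn_X+\sqrt V x$ satisfies

$$\ln d_X(k)=Vs_X+\ln\mathcal Z_X-\sqrt V\,t\cdot x-\tfrac12x\cdot C_X^+x+\frac{h_X(x)}{\sqrt V}+O\!\Big(\frac{1+|x|^4}{V}\Big),\tag{4}$$

where

$$h_X(x)=\tfrac16T_X[y,y,y]-\tfrac12\operatorname{tr}\big(C_X^+T_X[y]\big),\qquad y=C_X^+x .\tag{5}$$

### B. Average entanglement entropy

The sector decomposes as $\mathcal H^{(N)}=\bigoplus_k\mathcal H_A^{(k)}\otimes\mathcal H_B^{(N-k)}$. For any direct sum with blocks of size $d_A\times d_B$ and total dimension $d$, Bianchi and Donà [4] showed that

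$$\langle S_A\rangle=\sum_k\varrho_k\Big[\Psi(d+1)-\Psi(d_>+1)-\frac{d_<-1}{2d_>}\Big],\qquad\varrho_k=\frac{d_Ad_B}{d}.\tag{6}$$

Here $d_>$ and $d_<$ are the larger and smaller of $d_A,d_B$, and $\Psi$ is the digamma function. Up to $O(1/d_>)$, the bracket equals $M(\ln\frac d{d_B},\ln\frac d{d_A})$, where

$$M(x,y)=\min(x,y)-\tfrac12e^{-|x-y|}.\tag{7}$$

The charge of $A$ can fluctuate only along $W_0=W_A\cap W_B$. Let $\delta\in W_0$ be a centered Gaussian vector with covariance $\Sigma=C_AC^{-1}C_B$. Put $h=h_A-h_B$ and

$$\begin{aligned}I_A(\delta)&=Vs_A+\ln(\mathcal Z/\mathcal Z_B)-\sqrt V\,t\cdot\delta+\tfrac12\delta\cdot C_B^+\delta,\\ I_B(\delta)&=Vs_B+\ln(\mathcal Z/\mathcal Z_A)+\sqrt V\,t\cdot\delta+\tfrac12\delta\cdot C_A^+\delta.\end{aligned}\tag{8}$$

**Theorem 1.** *Under assumptions 1–3,*

$$\langle S_A\rangle_N=\mathbb E\Big[\Big(1+\frac{h(\delta)}{\sqrt V}\Big)M\big(I_A(\delta),I_B(\delta)\big)\Big]+O(V^{-1/2}).\tag{9}$$

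### C. Closed forms and critical behavior

To evaluate (9), we split $t=t_A+t_B$ and define

$$t_A=C^{-1}C_Bt,\qquad t_B=C^{-1}C_At,\qquad\sigma^2=t\cdot\Sigma t .\tag{10}$$

The two branches of the entropy are

$$\begin{aligned}\mathcal S_A&=Vs_A+\ln(\mathcal Z/\mathcal Z_B)+\tfrac12\big[r_B-\operatorname{tr}(C^{-1}C_B)\big]+\Xi,\\ \mathcal S_B&=Vs_B+\ln(\mathcal Z/\mathcal Z_A)+\tfrac12\big[r_A-\operatorname{tr}(C^{-1}C_A)\big]-\Xi,\\ \Xi&=\tfrac12\operatorname{tr}\big[C^{-1}(T_A[t_A]-T_B[t_B])\big].\end{aligned}\tag{11}$$

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. For $\sigma>0$ define

$$\begin{gathered}z=\frac{V(s_A-s_B)+\ln(\mathcal Z_A/\mathcal Z_B)}{2\sigma\sqrt V},\qquad w_B=\Phi(z),\qquad w_A=1-w_B,\\ \tau=\frac{t_B\cdot C_Bt_B-t_A\cdot C_At_A}{2\sigma^2}+\frac{T_B[t_B,t_B,t_B]-T_A[t_A,t_A,t_A]}{3\sigma^2}.\end{gathered}\tag{12}$$

**Corollary 1.** *Fix $\epsilon>0$. The following hold up to $O(V^{-1/2})$.*

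(i) *If $s_B-s_A\ge\epsilon$, then $\langle S_A\rangle_N=\mathcal S_A$, and likewise with $A\leftrightarrow B$.*

(ii) *If $\sigma\ge\epsilon$, then*

$$\langle S_A\rangle_N=w_A\mathcal S_A+w_B\mathcal S_B-\big(2\sigma\sqrt V-\tau z\big)\phi(z).\tag{13}$$

(iii) *If $\sigma=0$, then $\langle S_A\rangle_N=\mathbb E\,M(I_A,I_B)$.*

Equation (13) holds on, near and away from the critical set $s_A=s_B$, whatever the order to which $s_A-s_B$ vanishes there. By (3), the branch $\mathcal S_A$ contains the term $-\frac12(r-r_B)\ln V$, which counts the charges carried by $A$ alone.

### D. Non-Abelian charges

Now let a compact connected Lie group $G$ act unitarily on every species, with each simple factor acting nontrivially on both $A$ and $B$. The $r$ charges generate a maximal torus. We identify $\mathbb R^r$ with its Lie algebra $\mathfrak t\subset\mathfrak g$ using an invariant inner product. Every root $\alpha$ then lies in $L_A\cap L_B$.

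Let $\mathcal K^{(N)}\subset\mathcal H^{(N)}$ be the subspace annihilated by all raising operators. For $\mathrm{SU}(2)$ this is the sector with $J_z=J$. For a Haar-random state in $\mathcal K^{(N)}$ we consider two averages:

- $\langle S_A\rangle^{\rm hw}_N$, the entanglement entropy of the tensor factor $A$;
- $\langle S_A\rangle^{\rm inv}_N$, the entropy of the state restricted to the $G$-invariant observables of $A$ [10].

For each positive root define

$$\nu_\alpha=\frac1{e^{\alpha\cdot t}-1},\qquad f_\alpha=\frac{\alpha\cdot n_A}{\alpha\cdot n}.\tag{14}$$

Let $S_{\rm th}(x)=(1+x)\ln(1+x)-x\ln x$ be the entropy of a thermal oscillator with mean occupation $x$, and set

$$\begin{aligned}\Gamma_A&=\sum_{\alpha>0}\Big[\ln(1+\nu_\alpha)+\nu_\alpha\,\alpha\cdot t_A-S_{\rm th}\big((1-f_\alpha)\nu_\alpha\big)\Big],\\ \Gamma_B&=\sum_{\alpha>0}\Big[\ln(1+\nu_\alpha)+\nu_\alpha\,\alpha\cdot t_B-S_{\rm th}\big(f_\alpha\nu_\alpha\big)\Big].\end{aligned}\tag{15}$$

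**Theorem 2.** *Let $G$ be non-Abelian, and suppose $\alpha\cdot t\ge\epsilon>0$ for all positive roots. Then $\sigma$ is bounded away from zero and, uniformly,*

$$\langle S_A\rangle_N^{\rm hw}=\langle S_A\rangle_N-w_A\Gamma_A-w_B\Gamma_B+o(1),\tag{16}$$

$$\langle S_A\rangle_N^{\rm inv}=\langle S_A\rangle_N-w_A\sum_{\alpha>0}\ln(1+\nu_\alpha)-(w_A-w_B)\sum_{\alpha>0}\nu_\alpha\,\alpha\cdot t_A+o(1),\tag{17}$$

*where $\langle S_A\rangle_N$ is given by (13).*

The hypothesis says that the density $N/V$ stays inside the open Weyl chamber. At the other extreme, $\alpha\cdot N=0$ for all roots. Then $\mathcal K^{(N)}$ consists of singlets with fixed central charges, and $t$ is central.

**Theorem 3.** *If $\alpha\cdot N=0$ for all roots, then theorem 1 and corollary 1 hold for $\langle S_A\rangle^{\rm hw}_N$ with $\mathbb R^r$ replaced by $\mathfrak g$. That is, $C_X$ and $T_X$ are the derivatives at $t$ of the $G$-invariant extension of $\ell_X$ to $\mathfrak g$, $W_X$ and $r_X$ are the range and rank of $C_X$, and $|L_X|$ is unchanged.*

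### E. Variance

These averages are typical. The entanglement entropy is Lipschitz on the unit sphere, with a constant of the order of the logarithm of the subsystem dimension [19]. Only a subspace of $\mathcal H_A$ of dimension at most $d=\dim\mathcal H^{(N)}$ occurs in our states, so this constant is $O(V)$.

The Poincaré inequality on the sphere then bounds the variance by $O(V^2)$ divided by the dimension of the sector. In all three theorems that dimension is $e^{Vs+O(\ln V)}$, and $s>0$ because $s$ is the entropy density of a mixed Gibbs state. The variance is therefore exponentially small.

## III. Case studies

### A. One charge and periodic species

For $r=1$ and $L_X=g_X\mathbb Z$ with $g_X\ge1$, equation (11) becomes

$$\mathcal S_A=Vs_A+\ln\frac{\gcd(g_A,g_B)}{g_B}+\frac12\Big[\frac{C_A}C+\ln\frac{C_B}C\Big]+\frac{t\,(T_AC_B-T_BC_A)}{2C^2}.\tag{18}$$

In the notation of [6], $\beta'=-t$, $\bar\beta_X''=-1/C_X$, $\bar\beta_X'''=T_X/C_X^3$ and $\kappa=1/\Sigma$. For $g_A=g_B=1$, equation (18) is the branch found there, including its cross term. At $s_A=s_B$ with $t\neq0$, equation (13) gives the mean of the two branches and the correction $-|\beta'|\sqrt{2V/\pi\kappa}$. Case (iii) is the flat critical integral of [6].

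Unequal periods add the second term of (18). For example, if $B$ carries only even charges and $g_A=1$, the parity of $A$ is fixed and $\mathcal S_A$ drops by $\ln2$.

### B. Geometric bipartitions

Place one species on $fV$ and $(1-f)V$ sites, with fixed $f\le\frac12$. Then $f_\alpha=f$, $t_A=(1-f)t$ and $\Xi=0$. Theorem 2 gives

$$\begin{aligned}\langle S_A\rangle^{\rm hw}_N={}&fVs-\delta_{f,1/2}\sqrt{\frac{V\,t\cdot Ct}{2\pi}}+\frac r2\big[f+\ln(1-f)\big]\\&-\sum_{\alpha>0}\Big[\ln(1+\nu_\alpha)+(1-f)\nu_\alpha\,\alpha\cdot t-S_{\rm th}\big((1-f)\nu_\alpha\big)\Big]+o(1).\end{aligned}\tag{19}$$

For spin $\frac12$ with $J=jV/2$, there is one root and $\nu=(1-j)/2j$. No logarithm appears, in contrast to the $\frac12\ln V$ found at $J_z=0$ [9]. For $G=\mathrm{SU}(2)$, equation (17) reproduces the result of [11] through constant order.

For singlets of a semisimple group, theorem 3 gives

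$$\langle S_A\rangle^{\rm hw}_0=fVs+\frac{\dim G}2\big[f+\ln(1-f)\big]-\tfrac12\delta_{f,1/2}+O(V^{-1/2}),\tag{20}$$

which extends the spin-$\frac12$ result of [8]. Each bracket in the sum in (19) tends to $-[f+\ln(1-f)]$ as $\alpha\cdot t\to0$, and to zero as $\alpha\cdot t\to\infty$. The coefficient of $f+\ln(1-f)$ thus passes from $\frac12\dim G$ to half the rank.

### C. Kondo lattice

Let $A$ be $V$ local spin-$\frac12$ moments, and let $B$ be spin-$\frac12$ electrons on $V$ sites. Take $G=\mathrm U(1)\times\mathrm{SU}(2)$, total spin zero and $2pV$ electrons. Write

$$H(p)=-p\ln p-(1-p)\ln(1-p),\qquad v=p(1-p),\qquad f=\frac1{1+2v}.$$

In the basis of electron number and spin, $C_A=\operatorname{diag}(0,\frac14,\frac14,\frac14)$ and $C_B=\operatorname{diag}(2v,\frac v2,\frac v2,\frac v2)$. All covolumes are $1$, and $\sigma=\Xi=0$. Up to $O(V^{-1/2})$,

$$\langle S_A\rangle^{\rm hw}=\begin{cases}V\ln2+\frac32\big[f+\ln(1-f)\big],&2H(p)>\ln2,\\[1mm]2VH(p)-\frac12\ln(4\pi vV)+\frac32\big[1-f+\ln f\big],&2H(p)<\ln2.\end{cases}\tag{21}$$

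The volume laws cross with different slopes, yet there is no $\sqrt V$ term. This cannot happen for the one-charge systems of [6]. By case (iii), the crossover takes place where $V[\ln2-2H(p)]+\frac12\ln V=O(1)$. Its window has width of order $1/V$ and is displaced from the critical filling by an amount of order $(\ln V)/V$.

## IV. Discussion and outlook

For commuting charges, the typical entanglement entropy is determined through constant order by three derivatives of $\ell_A$ and $\ell_B$ and by the charge lattices. Non-Abelian charges add only the root data of the group.

Several cases are not covered:

- non-singlet highest weights on or approaching a wall of the Weyl chamber;
- other weights within a multiplet;
- the supercritical densities described in [6], where assumption 3 fails.

We also give no rate for the remainder in theorem 2, and only an upper bound for the variance. The estimate in lemma 3 holds for any subspace of a charge sector, so it may be useful for some of these problems.

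## Appendix A: Saddle point analysis

Throughout, $\lesssim$ hides uniform constants, $\epsilon$ is a positive constant that may change from line to line, and "poly" is a polynomial bound in the rescaled charge. The *window* is the set $|\delta|\le R\sqrt{\ln V}$, with $R$ a large constant.

### 1. Dimensions

Let $P_X(k)=d_X(k)e^{t\cdot k-V\ell_X(t)}$. This is the distribution of a sum of independent vectors with total mean $Vn_X$, and it is supported on one coset of $L_X$. The following local limit estimate is standard; compare [14].

**Lemma 1.** *For $X=A$, $B$ or the combined system, $P_X(k)\lesssim V^{-r_X/2}$ for all $k$. Equation (4) holds for every $k$ in the coset with $x$ in the window.*

*Proof.* Fourier inversion gives

$$P_X(k)=\frac{|L_X|}{(2\pi)^{r_X}}\int_{W_X/2\pi L_X^*}e^{V[\ell_X(t+i\theta)-\ell_X(t)]-i\theta\cdot k}\,d\theta,\tag{A1}$$

where $L_X^*$ is the dual lattice. By the definition of $L_X$, the integrand has modulus $1$ only at $\theta=0$. Since $C_X$ is positive on $W_X$, compactness bounds the modulus by $e^{-\epsilon V|\theta|^2}$. This proves the first claim.

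If $k=Vn_X$, Laplace's method gives $P_X(k)=\mathcal Z_X(1+O(1/V))$, because the term of relative order $V^{-1/2}$ is odd in $\theta$. For other $k$, apply this at the nearby point $t'\in t+W_X$ with $\nabla\ell_X(t')=k/V$, which exists by the inverse function theorem. Then

$$\ln d_X(k)=Vs_X(t')+\ln\mathcal Z_X(t')+O(1/V).$$

As a function of the density, $s_X$ has first three derivatives $-t$, $-C_X^+$ and $T_X[C_X^+\cdot,C_X^+\cdot,C_X^+\cdot]$. Taylor expansion of $Vs_X$ and of $-\frac12\ln\det'C_X$ yields (4) and (5). ∎

The allowed values of $\delta=(k-Vn_A)/\sqrt V$ lie in a translate of $V^{-1/2}L_0$, where $L_0=L_A\cap L_B$ spans $W_0$. By lemma 1,

$$\varrho_k=\frac{P_A(k)P_B(N-k)}{P(N)}\lesssim V^{r/2}P_A(k).$$

Chernoff's bound gives $P_A(|\delta|>x)\lesssim e^{-\epsilon\min(x^2,x\sqrt V)}$. For any fixed $J$ we can therefore choose $R$ so that

$$\sum_{|\delta|>R\sqrt{\ln V}}\varrho_k\,(V+|k|)^J=O(V^{-J}).\tag{A2}$$

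### 2. Converting the sum into an integral

The next lemma adapts to several dimensions the argument of [6], which uses the smoothness of $M$ and an integration by parts. Write $Y=I_A-I_B$.

**Lemma 2.** *Let $u$ be a probability density on $W_0$, proportional to the Gaussian density of $\delta$ times a fixed even nonnegative polynomial. Let $\tilde h$ be an odd polynomial with bounded degree and coefficients. Suppose that weights $p_\delta\geq0$ on a translate of $V^{-1/2}L_0$ have mass $1+O(V^{-2})$ in the window, and that there*

$$p_\delta=a_V\,u(\delta)\big[1+\tilde h(\delta)/\sqrt V+O(\mathrm{poly}/V)\big]$$

*for some constant $a_V$. If $M_\delta=M(I_A,I_B)+O(\mathrm{poly}/\sqrt V)$, then*

$$\sum_{\rm window}p_\delta M_\delta=\int u\,\big(1+\tilde h/\sqrt V\big)M(I_A,I_B)\,d\delta+O(V^{-1/2}).$$

*If $\sigma\ge\epsilon$, then also $\sum_{\rm window}p_\delta\,e^{-|Y|}=O(V^{-1/2})$. Both statements allow bounded constant shifts of $I_A$ and $I_B$.*

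*Proof.* The case $W_0=0$ is trivial. Let $t_0$ be the projection of $t$ onto $W_0$, so that $|t_0|$ is comparable to $\sigma$ and $\nabla Y=-2\sqrt V\,t_0+O(|\delta|)$. Let $\mathcal G=e^{-\epsilon|\delta|^2}$.

The derivative of the bounded function $\int_0^Ye^{-|y|}dy$ along $t_0/|t_0|$ is $e^{-|Y|}(-2\sqrt V|t_0|+O(|\delta|))$. Integrating by parts against $\mathcal G$ gives

$$\sqrt V\,|t_0|\int\mathcal G\,e^{-|Y|}\,d\delta\lesssim1.\tag{A3}$$

Tile $W_0$ by parallelepipeds of volume $v_0$ centered at the lattice points. Their diameter is $O(V^{-1/2})$, so for any twice continuously differentiable $F$,

$$\Big|v_0\sum F-\int F\Big|\lesssim\frac{v_0}V\sum_{\rm cells}\sup_{\rm cell}\|\nabla^2F\|.\tag{A4}$$

Taking $F=u_1:=u(1+\tilde h/\sqrt V)$, whose integral is $1$, shows that $a_V=v_0(1+O(1/V))$.

Let $H$ be $M(I_A,I_B)$ minus its value at $\delta=0$. The subtracted constant is $O(V)$, so it contributes equally to both sides up to $O(1/V)$. We have

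$$M=\tfrac12(I_A+I_B)-\tfrac12\big(|Y|+e^{-|Y|}\big).$$

The function $|y|+e^{-|y|}$ has first derivative bounded by $1$ and continuous second derivative $e^{-|y|}$. Hence $|H|+|\nabla H|\le\sqrt V\,\mathrm{poly}$, and

$$\|\nabla^2(u_1H)\|\lesssim\mathcal G\,\big(\sqrt V+V|t_0|^2e^{-|Y|}\big).$$

Across one cell, $Y$ varies by $O(1+|\delta|)$. After widening $\mathcal G$, sums of cell suprema are therefore bounded by the corresponding integrals. Equations (A3) and (A4) then give the error $O(V^{-1/2})$ for $F=u_1H$.

The relative errors $O(\mathrm{poly}/V)$ in $p_\delta$ multiply $H$ and contribute $O(V^{-1/2})$, as do the errors in $M_\delta$. The Gaussian tails are negligible for large $R$. The last bound follows from (A3) by the same comparison on cells. ∎

### 3. Proofs of theorem 1 and corollary 1

*Proof of theorem 1.* The bracket in (6) is $O(V)$, so (A2) restricts the sum to the window. There $d_>\ge\sqrt{d_Ad_B}$ is exponentially large. Apply (4) with $x=\delta$ for $A$, $x=-\delta$ for $B$, and $x=0$ for the combined system. This gives $\ln(d/d_B)=I_A$ and $\ln(d/d_A)=I_B$ up to $O(\mathrm{poly}/\sqrt V)$, and

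$$\varrho_k\propto e^{-\frac12\delta\cdot(C_A^++C_B^+)\delta}\big[1+h(\delta)/\sqrt V+O(\mathrm{poly}/V)\big].\tag{A5}$$

The Gaussian in (A5) is the law of $\xi_A$ given $\xi_A+\xi_B=0$, for independent centered Gaussians $\xi_X$ with covariances $C_X$. Its covariance is therefore $C_A-C_AC^{-1}C_A=\Sigma$. Since $M$ is Lipschitz, lemma 2 applies. ∎

*Proof of corollary 1.* For $X=A,B$ we have $\Sigma=C_X-C_XC^{-1}C_X$ and $\Sigma t=C_Xt_X$. These identities and Gaussian integration by parts give

$$\mathbb E[\delta\cdot C_X^+\delta]=r_X-\operatorname{tr}(C^{-1}C_X),\qquad\mathbb E[h_X\,t\cdot\delta]=-\tfrac12\operatorname{tr}\big(C^{-1}T_X[t_X]\big).$$

Thus $\mathbb E[(1+h/\sqrt V)I_X]=\mathcal S_X$. In case (i), $Y\le-\epsilon V/2$ outside a set of exponentially small measure, which proves the claim. In case (iii), $M$ is even in $\delta$ and $h$ is odd.

In case (ii), let $Z=t\cdot\delta/\sigma$. Write $Y=Y_0+q$, where $Y_0=2\sigma\sqrt V(z-Z)$ and $q$ is a quadratic form in $\delta$. The signs of $Y$ and $Y_0$ can differ only if $|Y_0|\le|q|$, and then $|Y|\le|q|$. Therefore

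$$\big|M-I_A1_{Z>z}-I_B1_{Z\le z}\big|\le\tfrac12e^{-|Y|}+|q|\frac{1+q^2}{1+Y_0^2}.$$

The right side integrates against $\mathcal G$ to $O(V^{-1/2})$, by (A3) and by integrating along $t_0$. Three contributions remain.

- The constant and linear parts of $I_A$ and $I_B$ give $w_AI_A(0)+w_BI_B(0)-2\sigma\sqrt V\phi(z)$.
- The conditional mean of $\delta\cdot C_X^+\delta$ given $Z$ is its mean plus $(Z^2-1)\,t_X\cdot C_Xt_X/\sigma^2$. Since $\mathbb E[(Z^2-1)1_{Z>z}]=z\phi(z)$, the quadratic parts give the trace terms in brackets in (11) and the first term of $\tau$.
- The term with $h$ equals $-\sigma\,\mathbb E[h\,|Z-z|]+O(V^{-1/2})$.

For the last contribution,

$$\mathbb E[h\mid Z]=-\frac\Xi\sigma Z+\frac{T_A[t_A,t_A,t_A]-T_B[t_B,t_B,t_B]}{6\sigma^3}(Z^3-3Z).$$

Also $\mathbb E[Z|Z-z|]=w_A-w_B$ and $\mathbb E[(Z^3-3Z)|Z-z|]=2z\phi(z)$. This gives $(w_A-w_B)\Xi$ and the second term of $\tau$. ∎

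## Appendix B: Proof of theorem 2

It suffices to prove that the remainders vanish along every sequence on which $t$, the ratios $V_{X,j}/V$ and $w_A$ converge. Since $\alpha\in W_0$ and $\alpha\cdot t\ge\epsilon$, $\sigma$ is bounded below. The function $\ell_X$ is Weyl invariant and strictly convex along each root, so $\alpha\cdot n_X\ge\epsilon$ as well.

Let $U_\mu$ be the irreducible representation with highest weight $\mu$, and let $m_X(\mu)$ be its multiplicity in $\mathcal H_X$. Let $P$ be the projector onto $\mathcal K^{(N)}$, and $D=\operatorname{Tr}P$. Set

$$\Delta=\prod_{\alpha>0}(1-e^{-\alpha\cdot t}),\qquad\bar\gamma=\sum_{\alpha>0}\nu_\alpha\alpha=\nabla_t\ln\Delta.$$

### 1. Multiplicities

We use two consequences of Weyl's character formula [20]. The first is

$$m_X(\mu)=\sum_{S}(-1)^{|S|}\,d_X\Big(\mu+\sum_{\alpha\in S}\alpha\Big),\tag{B1}$$

where $S$ runs over subsets of the positive roots. The second is that the multiplicity of $U_N$ in $U_\mu\otimes\mathcal H'$ equals

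$$\sum_\omega\operatorname{sgn}(\omega)\dim\mathcal H'^{(N+\rho_0-\omega(\mu+\rho_0))}.\tag{B2}$$

Here $\omega$ runs over the Weyl group and $\rho_0$ is half the sum of the positive roots.

For fixed $\gamma\in L_X$ and $\mu=Vn_X+\sqrt Vx$ in the window, (4) gives

$$\frac{d_X(\mu+\gamma)}{d_X(\mu)}=e^{-t\cdot\gamma}\Big[1-\frac{\gamma\cdot C_X^+x}{\sqrt V}+O(\mathrm{poly}/V)\Big].$$

Inserting this in (B1) yields the following estimates, whose leading order is known [14,15]:

$$\frac{m_X(\mu)}{d_X(\mu)}=\Delta\Big[1+\frac{\bar\gamma\cdot C_X^+x}{\sqrt V}+O(\mathrm{poly}/V)\Big],\qquad \frac Dd=\Delta+O(1/V).\tag{B3}$$

Let $\tilde m(\mu)$ be the multiplicity (B2) for $\mathcal H'=\mathcal H_B$, with $\mu$ in the window of $A$. For $\omega\ne1$ we have $t\cdot[\mu+\rho_0-\omega(\mu+\rho_0)]\ge\epsilon V$. Since $d_B(k)\le e^{V\ell_B-t\cdot k}$, it follows that $\tilde m(\mu)=d_B(N-\mu)(1+O(e^{-\epsilon V}))$.

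In the state $P/D$, subsystem $A$ carries $U_\mu$ with probability $p'_\mu=m_A(\mu)\tilde m(\mu)/D$. In the window, therefore,

$$p'_\mu=\varrho_\mu\big[1+\bar\gamma\cdot C_A^+\delta/\sqrt V+O(\mathrm{poly}/V)\big].\tag{B4}$$

### 2. Reduction to averaged states

Let $Q_k$ project onto $\mathcal H_A^{(k)}\otimes\mathcal H_B^{(N-k)}$. Let $\rho_{A,k}$ and $\rho_{B,k}$ be the partial traces of $Q_k|\psi\rangle\langle\psi|Q_k$. They have the same nonzero eigenvalues, and $S_A=\sum_k\operatorname{Tr}\eta(\rho_{A,k})$ with $\eta(x)=-x\ln x$. Denote their averages by $\bar\rho_{X,k}$, and put $p_k=\operatorname{Tr}\bar\rho_{X,k}$.

The next lemma is a second-moment estimate of the type used in canonical typicality [18].

**Lemma 3.** *For $X=A,B$,*

$$0\le\operatorname{Tr}\eta(\bar\rho_{X,k})-\langle\operatorname{Tr}\eta(\rho_{X,k})\rangle\le d_X^2/D.$$

*Proof.* Take $X=A$ and drop the labels. The difference equals $\langle\operatorname{Tr}\rho(\ln\rho-\ln\bar\rho)\rangle$, and it is nonnegative by concavity. Using $\ln x\le x-1$ in the two eigenbases bounds it by $\langle\operatorname{Tr}\rho^2\bar\rho^{-1}\rangle-\operatorname{Tr}\bar\rho$, with the inverse taken on the support.

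Put $\Omega=Q_kPQ_k/D$. The Haar average of two copies of the projected state is $\frac D{D+1}(\Omega\otimes\Omega)(1+\mathrm{swap})$. Hence

$$\langle\operatorname{Tr}\rho^2\bar\rho^{-1}\rangle=\frac D{D+1}\Big\{\operatorname{Tr}\bar\rho+\operatorname{Tr}_B\big[\operatorname{Tr}_A\Omega\;\operatorname{Tr}_A(\bar\rho^{-1/2}\Omega\bar\rho^{-1/2})\big]\Big\}.$$

In the last term, the first factor has norm at most $d_A/D$. The second is positive with trace at most $d_A$. ∎

In each block we apply lemma 3 to the smaller side, denoted by $<$. The total error is at most

$$\sum_k\frac{d_<^2}D=\frac dD\sum_k\varrho_k\frac{d_<}{d_>}=O(V^{-1/2}),$$

by lemma 2 and (A2). Define $R_{A,k}=(d/d_B)\bar\rho_{A,k}$ and $R_{B,k}=(d/d_A)\bar\rho_{B,k}$. Then $0\le R_{X,k}\le d/D\lesssim1$, and in particular $p_k\lesssim\varrho_k$. With $\overline{\operatorname{tr}}$ the normalized trace,

$$\langle S_A\rangle^{\rm hw}_N=\sum_kp_k\ln\frac d{d_>}+\sum_k\varrho_k\,\overline{\operatorname{tr}}\,\eta(R_{<,k})+O(V^{-1/2}).\tag{B5}$$

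### 3. Oscillator limit

Let $\mathcal F$ be the Fock space with one mode per positive root. Let $\mathcal F_\gamma$ be the span of the states whose occupied roots sum to $\gamma$. A vector of weight $\mu-\gamma$ in $U_\mu$ is said to have *depth* $\gamma$. We normalize the raising operators so that $[E_\alpha,E_\alpha^\dagger]$ acts as $\alpha\cdot k$ on vectors of weight $k$.

The following is the Holstein–Primakoff limit [16], which was used for $\mathrm{SU}(n)$ in [17].

**Lemma 4.** *Let $\mu/V\to n_A$ and $\mu'/V\to n_B$, with $\mu+\mu'-N$ fixed. At bounded depth, $U_\mu$ and $U_{\mu'}$ can be identified with two copies of $\mathcal F$, with modes $\hat a_\alpha$ and $\hat b_\alpha$. Under this identification, the projector onto the highest-weight vectors of weight $N$ in $U_\mu\otimes U_{\mu'}$ converges to the projector $P_0$ onto the joint kernel of*

$$\hat c_\alpha=\sqrt{f_\alpha}\,\hat a_\alpha+\sqrt{1-f_\alpha}\,\hat b_\alpha,$$

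*restricted to total depth $\mu+\mu'-N$.*

*Proof.* Put $e_\alpha=E_\alpha/\sqrt{\alpha\cdot\mu}$ on $U_\mu$. At bounded depth,

$$\|e_\alpha^\dagger v\|^2=\|e_\alpha v\|^2+(1+O(1/V))\|v\|^2,$$

so these operators are bounded, by induction on the depth. The Lie algebra relations then give $[e_\alpha,e_\beta^\dagger]=\delta_{\alpha\beta}+O(V^{-1/2})$ and $[e_\alpha,e_\beta]=O(V^{-1/2})$.

Ordered monomials in the $e_\alpha^\dagger$, applied to the highest-weight vector, span each weight space. Their Gram matrix converges to that of the Fock monomials. Orthonormalizing them identifies depth $\gamma$ with $\mathcal F_\gamma$, in such a way that $e_\alpha\to\hat a_\alpha$. The same holds for $U_{\mu'}$.

On the tensor product at total depth $\gamma=\mu+\mu'-N$, we obtain

$$\sum_{\alpha>0}\frac{E_\alpha^\dagger E_\alpha}{\alpha\cdot N}\to\sum_{\alpha>0}\hat c_\alpha^\dagger\hat c_\alpha.$$

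The limit has integer spectrum and a kernel of dimension $\dim\mathcal F_\gamma$. The kernel at large finite $V$ has the same dimension. Indeed, in (B2) with $\mathcal H'=U_{\mu'}$, the terms $\omega\ne1$ involve weights $k$ with $t\cdot k>t\cdot\mu'$ and so vanish. The projectors therefore converge. ∎

Let $\vartheta$ be the thermal state on $\mathcal F$ with occupations $\nu_\alpha$. It equals $\Delta e^{-t\cdot\gamma}$ on $\mathcal F_\gamma$.

Under the normalized trace on $\mathcal H_X^{(k)}$, each basis vector of depth $\gamma$ in $U_{k+\gamma}$ has total weight $m_X(k+\gamma)/d_X(k)$. By (B3), this tends to $\Delta e^{-t\cdot\gamma}$, uniformly in the window. These weights and their limits both sum to one, so they converge in total variation. Limits of bounded quantities can thus be taken one depth at a time.

The projector $P$ acts as the identity on the multiplicity spaces of $A$ and $B$. Hence $R_{A,k}$ is block diagonal in the depth. By lemma 4, its blocks converge to those of

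$$R_A=\Delta^{-1}\operatorname{Tr}_b[(1\otimes\vartheta)P_0].$$

The state $\vartheta\otimes\vartheta$ is invariant under rotations of each pair $(\hat a_\alpha,\hat b_\alpha)$. So $\Delta^{-1}(\vartheta\otimes\vartheta)P_0$ is the vacuum of the $\hat c_\alpha$ times the state $\vartheta$ of the orthogonal modes. Its partial trace $\vartheta R_A=:\vartheta_A$ is thermal with occupations $(1-f_\alpha)\nu_\alpha$, and has mean depth $\gamma_A=\sum_{\alpha>0}(1-f_\alpha)\nu_\alpha\alpha$. Consequently,

$$\overline{\operatorname{tr}}\,\eta(R_{A,k})\to-\operatorname{Tr}\vartheta_A(\ln\vartheta_A-\ln\vartheta)=\ln\Delta-t\cdot\gamma_A+\sum_{\alpha>0}S_{\rm th}\big((1-f_\alpha)\nu_\alpha\big).\tag{B6}$$

The same holds for $B$, with $f_\alpha\leftrightarrow1-f_\alpha$ and $\gamma_B=\bar\gamma-\gamma_A$. By (A5), the $\varrho$-probability that side $X$ is smaller is $w_X+o(1)$. This determines the second sum in (B5).

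### 4. The remaining sum

Let $\hat M(k)$ be $M(I_A,I_B)$ at $\delta=(k-Vn_A)/\sqrt V$. By (4), (A2) and the last claim of lemma 2, the first sum in (B5) equals $\sum_kp_k\hat M(k)+o(1)$.

Consider the joint distribution, in the state $P/D$, of the weight $k$ and the depth $\gamma$ of subsystem $A$. The weight has distribution $p_k$, and $\mu=k+\gamma$ has distribution $p'_\mu$. By the previous subsection, $p_k/\varrho_k\to1$ uniformly in the window, and the distribution of $\gamma$ given $k$ converges to that in $\vartheta_A$.

The depth has exponential tails, since $P\le1$, $m_A\le d_A$ and lemma 1 give

$$\operatorname{Prob}(\gamma)\le\frac{\dim\mathcal F_\gamma}D\sum_kd_A(k+\gamma)\,d_B(N-k)=\dim\mathcal F_\gamma\,\frac{d(N+\gamma)}D\lesssim\dim\mathcal F_\gamma\;e^{-t\cdot\gamma}.$$

Together with (A2), this shows that $p'_\mu$ is negligible outside the window.

The gradient of $\hat M$ is

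$$\nabla_k\hat M=\operatorname{sgn}(Y)(1-e^{-|Y|})\,t_0+O(|\delta|/\sqrt V).$$

Moreover $|Y|\to\infty$ in probability, and $Y<0$ with probability $w_A+o(1)$. The difference $\hat M(k+\gamma)-\hat M(k)$ has a bounded second moment, so its mean is $(w_B-w_A)\,t\cdot\gamma_A+o(1)$.

Next apply lemma 2 to (B4), with $\tilde h=h+\bar\gamma\cdot C_A^+\delta$. As in the proof of corollary 1, the added term contributes, up to $o(1)$,

$$-\sigma\,\mathbb E\big[(\bar\gamma\cdot C_A^+\delta)\,|Z-z|\big]=-(w_A-w_B)\,\bar\gamma\cdot t_A.$$

We conclude that

$$\sum_\mu p'_\mu\hat M(\mu)=\langle S_A\rangle_N-(w_A-w_B)\,\bar\gamma\cdot t_A+o(1),\tag{B7}$$

$$\sum_kp_k\hat M(k)=\langle S_A\rangle_N-(w_A-w_B)(\bar\gamma\cdot t_A-t\cdot\gamma_A)+o(1).\tag{B8}$$

Insert (B6) and (B8) into (B5). Using $t_A+t_B=t$ and $\gamma_A+\gamma_B=\bar\gamma$, the coefficients of $w_A$ and $w_B$ become $-\Gamma_A$ and $-\Gamma_B$. This proves (16).

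The invariant entropy is given by (6) with blocks of size $m_A(\mu)\times\tilde m(\mu)$ [10]. By (B3), $\ln(D/\tilde m)=I_A+\ln\Delta$ and $\ln(D/m_A)=I_B$, up to $O(\mathrm{poly}/\sqrt V)$. The derivative of $M$ in its first argument is $1_{Y<0}+O(e^{-|Y|})$. The shift of $I_A$ therefore adds $w_A\ln\Delta+o(1)$ to (B7), which proves (17). ∎

## Appendix C: Proof of theorem 3

Here $t$, $n_A$ and $n_B$ are Weyl invariant. Let $n_+$ be the number of positive roots and $\Pi(x)=\prod_{\alpha>0}\alpha\cdot x$, so that $\dim U_\mu=\Pi(\mu+\rho_0)/\Pi(\rho_0)$. In this appendix $L_X$, $W_X$, $W_0$ and $r_X$ keep their meaning on $\mathfrak t$.

### 1. Multiplicities

We need a refinement of Biane's central limit estimate [13]. By (B1) and $\alpha\cdot t=0$, the quantity $m_X(\mu)e^{t\cdot\mu-V\ell_X}$ is the integral (A1) at $k=\mu+\rho_0$ with the additional factor $\prod_{\alpha>0}2i\sin(\alpha\cdot\theta/2)$.

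Put $x=(\mu+\rho_0-Vn_X)/\sqrt V$. Rescale $\theta$ by $\sqrt V$ and expand to any fixed order $J$. This gives

$$\frac{i^{n_+}|L_X|}{(2\pi)^{r_X}V^{(r_X+n_+)/2}}\Big[\sum_{j<J}V^{-j/2}\int_{W_X}\Pi(\theta)\,q_j(\theta)\,e^{-\frac12\theta\cdot C_X\theta-i\theta\cdot x}\,d\theta+O(V^{-J/2})\Big],$$

where $q_0=1$ and $q_1=-\frac i6T_X[\theta,\theta,\theta]$. Every $q_j$ is a Weyl-invariant polynomial, so by Chevalley's restriction theorem it extends to an invariant polynomial on $\mathfrak g$.

We now use Harish-Chandra's formula [21]: for an invariant Schwartz function $F$ on $\mathfrak g$, the Fourier transform on $\mathfrak t$ of $\Pi\,F|_{\mathfrak t}$ is a fixed nonzero multiple of $\Pi\,\hat F|_{\mathfrak t}$. Apply it on the subalgebra $W_X\oplus\mathfrak t^\perp$. Each integral becomes $\Pi(x)$ times a polynomial times the Gaussian density of covariance $C_X$ on that subalgebra. For $j=0$ and $j=1$, the polynomials are $1$ and $h_X$, up to the common multiple.

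In the window, the Gaussian is bounded below by a fixed power of $V$, and so is $\Pi(x)\ge\Pi(\rho_0)V^{-n_+/2}$. For large $J$, the remainder is therefore of relative order $1/V$.

It follows that $\bar m_X(\mu):=m_X(\mu)/\dim U_\mu$ satisfies (4), with all quantities defined on $\mathfrak g$, up to an additive constant that depends only on the roots and the inner product. The same holds for $D$, at $x=\rho_0/\sqrt V$. The constant cancels in $D/\bar m_X$.

### 2. Entropy

A singlet pairs $U_\mu$ in $A$ with $U_{\mu'}$ in $B$, where $\mu'=N-\omega_0\mu$ and $\omega_0$ is the longest Weyl element. The two representations have the same dimension and are maximally entangled.

The average entropy is thus (6) for the blocks $m_A(\mu)\times m_B(\mu')$, plus the mean of $\ln\dim U_\mu$. The weights of the blocks are $p'_\mu=m_Am_B/D$. Since $N-\mu$ is a weight of $U_{\mu'}$,

$$p'_\mu\le\frac{d_A(\mu)\,d_B(N-\mu)}D\lesssim V^{n_+}\varrho_\mu,$$

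and (A2) restricts the sum to the window. Up to negligible terms,

$$\langle S_A\rangle_N^{\rm hw}=\sum_{\rm window}p'_\mu\,M\Big(\ln\frac D{\bar m_B},\ln\frac D{\bar m_A}\Big).$$

With $\delta=(\mu+\rho_0-Vn_A)/\sqrt V$, the rescaled charge of $B$ is $-\omega_0\delta$. By Weyl invariance it may be replaced by $-\delta$. The arguments of $M$ are then $I_A$ and $I_B$ up to $O(\mathrm{poly}/\sqrt V)$, and $p'_\mu$ has the form (A5) multiplied by $\Pi(\delta)^2$.

The lattice of values of $\delta$ is Weyl invariant, and $\Pi$ vanishes on the walls. We may therefore spread each $p'_\mu$ evenly over its Weyl orbit and apply lemma 2, with $u$ proportional to $\Pi^2$ times the Gaussian.

By Weyl's integration formula, the resulting integral over $W_0$ is the Gaussian average over $W_0\oplus\mathfrak t^\perp\subset\mathfrak g$. This is (9) on $\mathfrak g$. The proof of corollary 1 uses only (9) and Gaussian integrals, so it applies unchanged. ∎
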